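\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}

\title[Symmetries of generalized Frobenius manifolds]{Generalized Frobenius manifolds: a classification of their symmetries in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Legendre transformations and inversions act on generalized Frobenius manifolds. We prove that, apart from one explicit family, they generate all symmetries which preserve the multiplication and the Euler field. A symmetry may involve algebraic operations, differentiation, arbitrary linear differential equations and abelian functions, and it may take several manifolds as its input. The result holds in every dimension, for each individual semi-simple manifold whose Stokes matrix $S$ is indecomposable and has an infinite braid group orbit. No condition on the spectrum is needed. The exception is the case $\rk(S+S^T)=2$, where the remaining symmetries between two manifolds are shown to be isogenies.
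\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of the WDVV equations
\[
F_{\alpha\beta\lambda}\,\eta^{\lambda\mu}\,F_{\mu\gamma\delta}=F_{\delta\beta\lambda}\,\eta^{\lambda\mu}\,F_{\mu\gamma\alpha}\,,\qquad F_{\alpha\beta\gamma}=\frac{\partial^3F}{\partial t^\alpha\partial t^\beta\partial t^\gamma}\,,
\]
which has a unity field $e$ and an Euler field $E$ defines a generalized Frobenius manifold \cite{LQZ}. It is a Frobenius manifold if $e$ is flat. Dubrovin \cite[Appendix B]{D96} found two types of symmetry which change the metric but keep the multiplication and the Euler field: Legendre transformations and the inversion. The first type was extended to non-flat Legendre fields in \cite{SS}. Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS} set out to construct a full theory of symmetries of generalized Frobenius manifolds. They developed both types in this setting and used the first to classify the semi-simple two-dimensional manifolds.

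A full theory also has to decide whether other symmetries exist. A completeness question of this kind was raised, for the non-homogeneous equations, in \cite{MM}. The loop group symmetries of \cite{CKS} do not in general preserve homogeneity. The aim of this paper is to answer the question for semi-simple generalized Frobenius manifolds.

Legendre fields and flat coordinates are found by solving linear differential equations, so any notion of symmetry must allow this operation. We allow all the \emph{classical operations} of Painlev\'e and Umemura \cite{U}: algebraic operations, differentiation, the solution of linear systems, and substitution into abelian functions. We say that $M_0$ is \emph{classical over} $M_1,\dots,M_m$ if it can be obtained from them by finitely many such steps (Definition \ref{def:classical}). The procedure may depend on the particular manifolds. It need not extend to a family.

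Let $S_j$ be the Stokes matrix of $M_j$. A Stokes matrix is \emph{indecomposable} if no reordering of the indices makes it block diagonal.

\begin{thm}\label{main}
Let $M_0,\dots,M_m$ be semi-simple generalized Frobenius structures on one domain, with the same multiplication and Euler field. Suppose that $S_0$ is indecomposable, has an infinite braid group orbit, and satisfies $\rk(S_0+S_0^T)\ge3$. The following are equivalent:
\begin{itemize}
\item[(i)] $M_0$ is classical over $M_1,\dots,M_m$;
\item[(ii)] $S_0=\varepsilon S_j\varepsilon$ for some $j\geq 1$ and some $\varepsilon=\operatorname{diag}(\pm1,\dots,\pm1)$;
\item[(iii)] $M_0$ is obtained from a single $M_j$, $j\ge1$, by finitely many homogeneous Legendre transformations and inversions.
\end{itemize}
\end{thm}

Nothing is assumed about $S_1,\dots,S_m$. In each dimension $n\ge3$ the hypotheses on $S_0$ hold outside countably many proper subvarieties. They also hold for highly resonant examples, such as the quantum cohomology of projective spaces.

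The rank condition is necessary. If $\rk(S_j+S_j^T)=2$ one can write
\begin{equation}\label{angles}
(S_j+S_j^T)_{ab}=2\cos(\omega^j_a-\omega^j_b)\,,
\end{equation}
and there is a third type of symmetry, which we call an isogeny.

\begin{thm}\label{main2}
Let $M_0,M_1$ be as in Theorem \ref{main}, except that $\rk(S_0+S_0^T)=2$. Then $M_0$ is classical over $M_1$ if and only if $\rk(S_1+S_1^T)=2$ and, for some $\rho\in\QQ\setminus\{0\}$,
\begin{equation}\label{isogeny}
\omega^0_a-\omega^0_b\in\rho\,(\omega^1_a-\omega^1_b)+\QQ\pi\qquad\text{for all }a,b\,.
\end{equation}
\end{thm}

It is known that the inversion is a Schlesinger transformation, and so preserves the Stokes matrix \cite{D99,LXZ}. The main content of Theorem \ref{main} is the implication (i)$\Rightarrow$(ii). The closest earlier results concern $n=3$, where the WDVV equations reduce to Painlev\'e VI. For that equation the classical solutions were studied in \cite{W}, irreducibility was linked to braid group dynamics in \cite{CL}, and algebraic relations between solutions were studied by model theory in \cite{FN}. The rank two case then gives the Picard solutions \cite{Maz}.

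The proof borrows three ideas. The exponents of an isomonodromic family at a collision of poles record its monodromy \cite{J}. Such a collision can be described by gluing Riemann--Hilbert problems \cite{GL}. The iterates of a Dehn twist fill out a twist flow \cite{Go}.

Section 2 recalls the necessary background, and Section 3 proves that (ii) and (iii) are equivalent. Section 4 shows that algebraic relations between solutions survive certain continuous deformations of their Stokes matrices. Section 5 uses this to reduce classical operations to algebraic ones. The two theorems are proved in Sections 6 and 7. Examples and comments follow.

\section{Preliminaries}

\subsection{Canonical coordinates}
We work on a small ball $B$ in the space of distinct canonical coordinates $u=(u_1,\dots,u_n)$, and shrink it when necessary. Thus
\[
\partial_a\circ\partial_b=\delta_{ab}\partial_a\,,\qquad E=\sum u_a\partial_a\,,\qquad \eta=\sum H_a^2\,du_a^2\,.
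\]
For a manifold of charge $d$ the Lam\'e coefficients satisfy
\begin{equation}\label{lame}
\partial_bH_a=\gamma_{ab}H_b\quad(a\ne b)\,,\qquad E(H_a)=-\tfrac d2H_a\,,
\end{equation}
where $\Gamma=(\gamma_{ab})$ is symmetric with zero diagonal. Let $E_k$ be the $k$-th diagonal matrix unit, and put $U=\sum u_kE_k$, $V=[\Gamma,U]$ and $V_k=[\Gamma,E_k]$. The skew-symmetric matrix $V$ satisfies
\begin{equation}\label{DE}
\partial_kV=[V_k,V]\,.
\end{equation}
A \emph{solution} will always mean a skew-symmetric solution of \eqref{DE}. Its spectrum is constant.

Conversely, a solution $V$ and a solution $H$ of the linear system \eqref{lame} with no zero component define a generalized Frobenius manifold. Two choices of $H$ for the same $V$ are related by the homogeneous Legendre field $\sum(\tilde H_a/H_a)\partial_a$. The unity is flat exactly when $\partial_kH=V_kH$. For these facts see \cite{D96,SS,BFKPS}. Changing the signs of the $H_a$ replaces $V$ by $\varepsilon V\varepsilon$, and the phrase \emph{up to signs} refers to such conjugations.

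\subsection{Stokes matrices}
Equation \eqref{DE} is the compatibility condition of
\begin{equation}\label{lax}
z\partial_zX=(zU+V)X\,,\qquad \partial_kX=(zE_k+V_k)X\,.
\end{equation}
The first equation has a unique formal solution $(I+O(z^{-1}))e^{zU}$, whose coefficients are rational in $u$ and $V$. We write $X$ for the true solution with this expansion in a fixed Stokes sector. The Stokes matrix $S$ is upper unitriangular. It is convenient to regard
\[
G=\tfrac12(S+S^T)=(c_{ab})\,,\qquad c_{ab}=\cos\theta_{ab}\,,
\]
as the Gram matrix of a basis $r_1,\dots,r_n$ of unit vectors, with reflections $s_a(v)=v-2(v,r_a)r_a$. We use the following standard results \cite{BJL,JM,Mal,D99,D04}.

\begin{itemize}
\item[(S1)] Every solution extends meromorphically to the universal cover of the configuration space. The matrix $X$ satisfies both equations \eqref{lax}, and $S$ is constant. The eigenvalues of $S^{-1}S^T$ are $e^{2\pi i\mu}$, where $\mu$ runs over the spectrum of $V$.

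\item[(S2)] At a given $u$, two matrices $V,\tilde V$ have the same Stokes matrix if and only if $\tilde X=RX$ for a polynomial $R=I+R_1z^{-1}+\dots+R_Nz^{-N}$. This polynomial is unique, and $R(z)R(-z)^T=I$.

\item[(S3)] Consider the Fuchsian system
\begin{equation}\label{fuchs}
\partial_\lambda Y=\sum_k\frac{A_k}{\lambda-u_k}\,Y\,,\qquad A_k=E_k(\nu-V)\,.
\end{equation}
After conjugation by a fundamental matrix of $\partial_k\Psi=V_k\Psi$ it is a Schlesinger family, so that $\partial_kY=-A_kY/(\lambda-u_k)$. Put $q=e^{2\pi i\nu}$ and suppose that $q\neq1$ and $\det(S-qS^T)\ne0$. For a distinguished system of loops and a suitable basis $v_1,\dots,v_n$ of solutions, the monodromy is
\begin{equation}\label{mono}
T_av_b=v_b-(S-qS^T)_{ab}\,v_a\,.
\end{equation}
Conventions are chosen so that $T_1\cdots T_k$ is the monodromy around $u_1,\dots,u_k$. In particular, the monodromy determines $G$ up to signs.

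\item[(S4)] A \emph{marking} is a numbering of the $u_a$ together with a distinguished system of loops. Up to signs, changes of marking act on $G$ through the moves
\[
\beta_a:(r_a,r_{a+1})\mapsto(r_{a+1},s_{a+1}r_a)\,.
\]
\end{itemize}

Let $\mathcal B$ be the group generated by the $\beta_a$ and the sign changes. It preserves rank and indecomposability. Any subsequence of $r_1,\dots,r_n$ can be brought to the front, unchanged, by an element of $\mathcal B$. When several solutions are considered we use one marking for all of them, and $\mathcal B$ acts diagonally.

\subsection{Classical operations}
All differential fields below consist of meromorphic functions on $B$ and contain $\CC(u)$.

\begin{defn}\label{def:classical}
Functions are \emph{classical over} a differential field $K_0$ if they lie in the last term of a tower $K_0\subset K_1\subset\dots\subset K_l$ in which each step is finite or strongly normal. The manifold $M_0$ is \emph{classical over} $M_1,\dots,M_m$ if its Lam\'e coefficients are classical over the differential field generated by theirs.
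\end{defn}

Strongly normal extensions \cite{K} include all Picard--Vessiot extensions and the extensions by abelian functions. We need only the following properties. Such an extension is finitely generated as a field. Its differential automorphisms form a complex algebraic group. Stabilisers of elements are closed subgroups, and the fixed field is the base field.

The Lam\'e coefficients, flat coordinates and prepotential are obtained from $V$ by solving linear equations, and they determine $V$ by differentiation and algebraic operations. Hence $M_0$ is classical over $M_1,\dots,M_m$ if and only if the corresponding solution $V^0$ is classical over $\CC(u,V^1,\dots,V^m)$.

\section{Legendre transformations and inversions}

Let $\psi$ be the Lam\'e vector of a Frobenius manifold with $\eta(e,e)=0$, and let $h$ be a homogeneous potential of $e$:
\begin{equation}\label{invdata}
\partial_k\psi=V_k\psi\,,\quad V\psi=\mu\psi\,,\quad\psi^T\psi=0\,,\quad\partial_kh=\psi_k^2\,,\quad\psi^TU\psi=(2\mu+1)h\,.
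\end{equation}
The inversion replaces $\eta$ by $h^{-2}\eta$. It therefore replaces $V$ by $\hat V=V-[\Theta,U]$, where $\Theta=\psi\psi^T/h$. The inversions of generalized Frobenius manifolds in \cite{BFKPS} are composites of this map with Legendre transformations.

\begin{prop}\label{generate}
Legendre transformations and inversions preserve $S$ up to signs. Conversely, two generalized Frobenius manifolds on $B$ with the same indecomposable Stokes matrix are related by finitely many homogeneous Legendre transformations and inversions.
\end{prop}

\begin{proof}
Legendre transformations do not change $V$. By \eqref{invdata},
\[
\Theta^2=0\,,\qquad V\Theta=-\Theta V=\mu\Theta\,,\qquad\Theta U\Theta=(2\mu+1)\Theta\,.
\]
Substitution in \eqref{lax} gives $\hat X=(I-\Theta/z)X$, so inversions preserve $S$.

For the converse, write $\tilde X=RX$ as in (S2). If $R=I$ the two manifolds differ by a Legendre transformation. Otherwise let $R_N\ne0$, $N\ge1$, be the last coefficient, and put $R_0=I$. We have
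\begin{equation}\label{gauge}
\begin{aligned}
z\partial_zR&=(zU+\tilde V)R-R(zU+V)\,,\\
\partial_kR&=(zE_k+\tilde V_k)R-R(zE_k+V_k)\,.
\end{aligned}
\end{equation}
The coefficients of $z^{-N}$ give
\begin{equation}\label{top}
\tilde VR_N=R_N(V-N)\,,\qquad\partial_kR_N=\tilde V_kR_N-R_NV_k\,.
\end{equation}
Thus $R_N^T$ maps the solutions of $\partial_k\phi=\tilde V_k\phi$ onto a non-zero $V$-invariant space of solutions of $\partial_k\psi=V_k\psi$. Choose $\phi$ so that $\psi=R_N^T\phi$ is an eigenvector of $V$, with eigenvalue $\mu$, and put
\[
\chi=R_{N-1}^T\phi\,,\qquad h=-\psi^T\chi\,.
\]

We check \eqref{invdata}. The identity $R(z)R(-z)^T=I$ gives $R_NR_N^T=0$ and $R_{N-1}R_N^T=R_NR_{N-1}^T$. Hence
\[
R_N\psi=0\,,\qquad\psi^T\psi=0\,,\qquad R_{N-1}\psi=R_N\chi\,.
\]
The coefficient of $z^{1-N}$ in the second equation of \eqref{gauge} gives $\partial_kh=-\phi^T[E_k,R_N]\psi=\psi_k^2$. The same coefficient in the first equation, applied to $\psi$, gives
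\[
R_N\big((\mu+1-V)\chi+U\psi\big)=0\,.
\]
Multiplying by $\phi^T$ we obtain $\psi^TU\psi=(2\mu+1)h$. Moreover, no component of $\psi$ vanishes identically. Indeed $\psi_a\equiv0$ and $\psi_b\not\equiv0$ imply $\gamma_{ab}=0$, so $V$, and with it $S$, would decompose.

We may therefore pass to the Frobenius manifold with Lam\'e vector $\psi$ by a Legendre transformation, and then invert. This replaces $R$ by $R(I+\Theta/z)$. The new polynomial has degree at most $N$ in $z^{-1}$, and its $N$-th coefficient is $R_N(I+\chi\psi^T/h)$. The left kernel of this matrix contains that of $R_N$, and it also contains $\phi^T$. Its rank is therefore smaller than that of $R_N$. Induction on $(N,\rk R_N)$ completes the proof.
\end{proof}

This proves (ii)$\Leftrightarrow$(iii) in Theorem \ref{main}. The implication (iii)$\Rightarrow$(i) is clear from \eqref{lame} and \eqref{invdata}.

\section{The collision of two canonical coordinates}

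\subsection{Twists}
Suppose that $a<b$ and $\theta_{ab}\notin\QQ\pi$. Let $O^\varphi$, $\varphi\in\CC$, be the rotation through $\varphi$ in the plane of $r_a,r_b$, oriented so that $s_as_b=O^{2\theta_{ab}}$. Define $\Phi_{ab}(\varphi)G$ to be the Gram matrix obtained by applying $O^\varphi$ to $r_a,r_b$, applying $O^{2\varphi}$ to the $r_k$ with $a<k<b$, and leaving the other vectors fixed. This operation is conjugate to $\Phi_{12}(\varphi)$ by the braid which brings $r_a,r_b$ to the front. Up to signs, $\beta_1^2$ acts as $\Phi_{12}(-2\theta_{12})$. We put $\Phi_{ba}=\Phi_{ab}$.

For $k\ne a,b$ let $\Delta_{abk}$ be the Gram determinant of $r_a,r_b,r_k$. Both $c_{ab}$ and $\Delta_{abk}$ are invariant under $\Phi_{ab}(\varphi)$. Projecting $r_k$ to the plane of $r_a,r_b$ shows that
\begin{equation}\label{wave}
c_{bk}(\varphi)=\alpha e^{i\varphi}+\beta e^{-i\varphi}\,,\qquad4\alpha\beta=1-\frac{\Delta_{abk}}{1-c_{ab}^2}\,,
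\end{equation}
where $\alpha=\beta=0$ if and only if $c_{ak}=c_{bk}=0$. The same holds for $c_{ak}(\varphi)$.

\begin{defn}
Let $\ell:\CC\to\CC$ be $\QQ$-linear with $\ell(\pi)=0$. The \emph{$\ell$-twist at $(a,b)$} of a tuple $(G^0,\dots,G^m)$ applies $\Phi_{ab}(\ell(\theta^j_{ab}))$ to each $G^j$. It leaves $G^j$ unchanged if $\theta^j_{ab}\in\QQ\pi$.
\end{defn}

\subsection{Twists preserve algebraic relations}

\begin{prop}\label{twist}
Let $V^0,\dots,V^m$ be solutions. Let $Z^\circ$ be a constructible set which contains their joint graph outside a proper analytic subset. Fix a marking and finitely many maps $\ell$ as above. Then there is a point $u$ of the universal cover, and for each $\ell$ a point $(u,V^0_\ell,\dots,V^m_\ell)\in Z^\circ$, such that:
\begin{itemize}
\item[(a)] the Gram matrices of the $V^j_\ell$ form the $\ell$-twist at $(1,2)$ of $(G^0,\dots,G^m)$, up to signs;
\item[(b)] $V^j_\ell=V^j(u)$ up to signs whenever $\ell(\theta^j_{12})=0$.
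\end{itemize}
\end{prop}

\begin{proof}
Fix a generic $\nu$. Put $w=\lambda-u_1$ and $t=u_2-u_1$. Start from a general point of the graph at which $|t|=|t_0|<\epsilon$ and $|u_k-u_1|>2\epsilon$ for $k\ge3$, and at which the circle $|w|=\epsilon$ represents the product of the first two loops. Only $t$ will vary.

Choose $\kappa$ with $\re\kappa=1$ such that $\re(\kappa\xi)\ne0$ for every non-zero $\xi$ in the $\QQ$-span of $1$ and the $\theta^j_{12}/\pi$. We let $t\to0$ along the spiral $\log t=-\kappa s$, $s\to+\infty$. The first three steps concern a single solution, so we drop $j$ and write $\theta=\theta_{12}$.

\smallskip
\emph{Step 1: a local model.}
Let $\Pi=\langle v_1,v_2\rangle$, and let $\Pi'$ be the common fixed space of $T_1,T_2$. The upper left $2\times2$ block $C$ of $S-qS^T$ is invertible, as $\nu$ is generic. Hence the space of solutions of \eqref{fuchs} is $\Pi\oplus\Pi'$. Identify $\Pi$ with $\langle r_1,r_2\rangle$ by $v_a\mapsto r_a$. Then \eqref{mono} gives $T_1T_2|_\Pi=-q\,s_1s_2$.

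Write this matrix as $e^{2\pi i\Lambda}$, where the difference $\sigma$ of the eigenvalues of $\Lambda$ satisfies $\sigma\equiv2\theta/\pi\pmod\ZZ$ and $0\le\re(\kappa\sigma)<1$. Put
\[
x(t)=\begin{cases}(t,\ t^{1+\sigma},\ t^{1-\sigma},\ t^\sigma)&\text{if }\sigma\ne0\,,\\ (t,\ t\log t,\ t\log^2t,\ 1/\log t)&\text{if }\sigma=0\,.\end{cases}
\]
Then $x(t)\to0$ along the spiral.

By the Birkhoff--Grothendieck theorem there is a multivalued invertible $2\times2$ matrix $Y^{\rm in}(\zeta)$ on $\CC\setminus\{0,1\}$ with the following properties. Its monodromy matrices are $T_1|_\Pi$ and $T_2|_\Pi$. It is Fuchsian at $0$ and $1$, with exponents $\nu,0$. For $|\zeta|>1$,
\[
Y^{\rm in}(\zeta)=\zeta^{-K}F(1/\zeta)\,\zeta^\Lambda\,,
\]
where $K=\operatorname{diag}(k_1,k_2)$ with integers $k_1\ge k_2$, and $F$ is holomorphic and invertible in the unit disc. Expanding $F$ gives
\begin{equation}\label{inner}
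Y^{\rm in}(w/t)=t^Kw^{-K}\,F(0)t^{-\Lambda}\Big(I+\sum_{l\ge1}t^lw^{-l}\,t^\Lambda F_l\,t^{-\Lambda}\Big)w^\Lambda\,.
\end{equation}

The entries of $t\cdot t^\Lambda F_l\,t^{-\Lambda}$ are linear in $x_1,x_2,x_3$. So, for $|w|=\epsilon$, the bracket is a holomorphic function of $x$ near $0$, equal to $I$ at $x=0$. The first row of $F(0)t^{-\Lambda}$ is proportional to $p+x_4p'$, for constant rows $p\ne0$ and $p'$. Hence $F(0)t^{-\Lambda}=b(t)g(x_4)$, where $b$ is lower triangular and $g$ is holomorphic and invertible near $0$. The matrix $t^Kw^{-K}b\,w^K$ is polynomial in $w$ with constant determinant. Up to this left factor, therefore,
\[
Y^{\rm in}(w/t)=J_0(w;x(t))\,w^\Lambda\,,
\]
where $J_0(w;x)$ is holomorphic and invertible for $w$ near the circle $|w|=\epsilon$ and $x$ near $0\in\CC^4$.

\smallskip
\emph{Step 2: gluing.}
Let $Y(w,t)$ be the fundamental matrix of the Schlesinger family, in a basis adapted to $\Pi\oplus\Pi'$. Near the circle we have $Y(w,t_0)=Q(w)(w^\Lambda\oplus I)$, with $Q$ single-valued.

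By (S3), the matrix $P_-=Y(w,t)Y(w,t_0)^{-1}$ is holomorphic and invertible for $|w|\ge\epsilon$, and $P_-(\infty)=I$. Inside the circle, $Y(w,t)$ and $Y^{\rm in}(w/t)\oplus I$ have the same monodromy and the same non-resonant exponents. They therefore differ by a holomorphic invertible left factor. Consequently, for $x=x(t)$,
\begin{equation}\label{RH}
P_-=P_+J\,,\qquad J(w;x)=(J_0(w;x)\oplus I)\,Q(w)^{-1}\,,
\end{equation}
where $P_+$ is holomorphic and invertible for $|w|\le\epsilon$.

Now regard \eqref{RH} as a factorisation problem for arbitrary small $x$. It is solvable exactly when the Toeplitz operator $f\mapsto(fJ)_{\ge0}$ on the Hardy space is invertible, and then $P_+$ is the preimage of $I$ \cite{CG}. These operators are Fredholm and depend holomorphically on $x$. They are invertible at $x(t)$ whenever the Schlesinger family is regular at $t$. By the analytic Fredholm theorem there is a holomorphic germ $\tau(x)$, non-zero exactly where the problem is solvable, such that $\tau P_\pm$ are holomorphic near $x=0$.

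Put $Y=P_-Y(\cdot,t_0)$ and $A(w)=(\partial_wY)Y^{-1}$. The matrices $A_k$ with $k\geq3$ are residues of $A(w)$ outside the circle, and
\[
A_1+A_2=\frac1{2\pi i}\oint_{|w|=\epsilon}A\,dw\,,\qquad x_1A_2=\frac1{2\pi i}\oint_{|w|=\epsilon}wA\,dw\,.
\]
These formulae define meromorphic germs $A_k(x)$. Their values at $x(t)$ are the residues of the Schlesinger family.

\smallskip
\emph{Step 3: changing the gluing.}
Suppose that $\theta\notin\QQ\pi$, and let $D=O^\varphi$ act on $\Pi$. It commutes with $\Lambda$. By \eqref{inner}, replacing $Y^{\rm in}$ by $Y^{\rm in}D^{-1}$ amounts to replacing $t^\sigma$ by $e^{2i\varphi}t^\sigma$ in $x(t)$. If $\tau\ne0$ at the new point, the matrices $A_k$ there are the residues of a Fuchsian system with the same sum $\sum A_k$. Its monodromy is
\[
DT_1D^{-1},\ DT_2D^{-1},\ T_3,\ \dots,\ T_n\,,
\]
where $D$ is extended by the identity on $\Pi'$.

A rotation preserves both the symmetric and the skew part of $C$, so $D^TCD=C$. For $k\geq3$ the $\Pi$-component of $v_k$ is $C^{-1}(S_{1k},S_{2k})^T$. It follows that in the basis $Dv_1,Dv_2,v_3,\dots,v_n$ the new monodromy again has the form \eqref{mono}, with each column $(S_{1k},S_{2k})^T$ multiplied by $CD^{-1}C^{-1}=D^T$. This is the monodromy belonging to $\Phi_{12}(\varphi)G$.

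\smallskip
\emph{Step 4: independence of the powers of $t$.}
Let $\mathbf x(t)$ collect the variables $x(t)$ of all the solutions. Define $\mathbf x_\ell(t)$ by replacing each power $t^\xi$ by $e^{i\ell(\pi\xi)}t^\xi$. This fixes $t$ and $\log t$. For the $j$-th solution it is the substitution of Step 3 with $\varphi=\ell(\theta^j_{12})$, and it is trivial if $\theta^j_{12}\in\QQ\pi$.

For a convergent power series $f$ we have
\[
f(\mathbf x(t))=\sum_\xi t^\xi f_\xi(\log t)\,,\qquad f(\mathbf x_\ell(t))=\sum_\xi e^{i\ell(\pi\xi)}\,t^\xi f_\xi(\log t)\,.
\]
Here the $f_\xi$ are meromorphic at infinity, and the numbers $\re(\kappa\xi)$ are distinct and tend to $+\infty$. If some $f_\xi$ is non-zero, the term with the least $\re(\kappa\xi)$ dominates each sum. Thus either both sums vanish identically, or both are non-zero for all large $s$. In particular this applies to the functions $\tau$.

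Let $\hat Z$ be the set of tuples $(u,(A^j_k))$ which come from a point of $Z^\circ$ by \eqref{fuchs} and by one conjugation for each $j$. This set is constructible, so it is described by the vanishing or non-vanishing of finitely many polynomials. The residues at $\mathbf x(t)$ lie in $\hat Z$ for general $t$. By the previous paragraph, so do the residues at $\mathbf x_\ell(t)$ for all large $s$.

This gives the required points of $Z^\circ$, and Step 3 gives (a). For (b), note that the conjugacy class of the tuple $(E_k(\nu-V))_k$ determines $V$ up to diagonal conjugation. Since $V$ is skew-symmetric, it determines $V$ up to signs.
\end{proof}

\section{From classical to algebraic operations}

\subsection{An algebraic substitute for the Stokes matrix}
If the spectrum is resonant, a continuous family of solutions may share one Stokes matrix. We first factor out this freedom.

Fix the spectrum. Call $(u,V)$ and $(u,\tilde V)$ equivalent if their Stokes matrices agree up to signs. By \eqref{top}, the degree $N$ in (S2) is a difference of two eigenvalues. It is therefore bounded, and the equivalence relation is constructible. A constructible equivalence relation over $\CC$ is the relation of having the same image under some constructible map (elimination of imaginaries \cite{P}). So there is a constructible map $W$ to an affine space such that
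\[
W(u,V)=W(u,\tilde V)\iff S=\tilde S\ \text{ up to signs.}
\]
The map $W$ is rational on a dense open subset of the Zariski closure of the graph of any solution $V$. It thus defines a tuple $W_V$ of elements of $\CC(u,V)$. Two solutions with the given spectrum have the same $W_V$ exactly when their Stokes matrices agree up to signs.

\begin{cor}\label{relation}
Suppose that $W_{V^0}$ is algebraic over $\CC(u,V^1,\dots,V^m)$. Then $(G^0,\dots,G^m)$ belongs to a set $\cS$ of tuples which is invariant under $\mathcal B$ and under all twists, and which has the following property. For every tuple in $\cS$ and all $a\neq b$, either $c^0_{ak}=c^0_{bk}=0$ for all $k\ne a,b$, or
\begin{equation}\label{star}
\theta^0_{ab}\in\QQ\pi+\sum_{j\ge1}\QQ\,\theta^j_{ab}\,.
\end{equation}
\end{cor}

\begin{proof}
Let $Z$ be the Zariski closure of the joint graph. Its ideal is stable under the derivations defined by \eqref{DE}, so the solution through any point of $Z$ stays in $Z$. By hypothesis there is a dense open $Z^\circ\subset Z$ on which $W(u,V^0)$ takes a bounded number of values over each $(u,V^1,\dots,V^m)$.

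Let $\cS$ consist of the Gram tuples, for all markings and signs, of the solutions through points of $Z^\circ$. It is $\mathcal B$-invariant, and it is invariant under twists by Proposition \ref{twist}(a).

It suffices to check the last assertion for $(a,b)=(1,2)$. If \eqref{star} fails, we can choose $\ell$ to vanish on every $\theta^j_{12}$ with $j\ge1$ and to take any prescribed value $\varphi$ on $\theta^0_{12}$. If the first alternative also fails, \eqref{wave} shows that the matrices $\Phi_{12}(\varphi)G^0$ fall into infinitely many classes up to signs. Proposition \ref{twist} then gives arbitrarily many values of $W$ over the finitely many sign changes of a single point $(u,V^1,\dots,V^m)$. This contradicts the choice of $Z^\circ$.
\end{proof}

\subsection{Descent}

\begin{prop}\label{descent}
If a solution $V^0$ is classical over $K_0=\CC(u,V^1,\dots,V^m)$, then $W_{V^0}$ is algebraic over $K_0$.
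\end{prop}

\begin{proof}
Take a tower $K_0\subset\dots\subset K_l$ containing $V^0$ and argue by descending induction. Finite steps are immediate. Suppose that $W_{V^0}$ is algebraic over $K_i$, and that $K_i/K_{i-1}$ is strongly normal with group $\mathcal G$. Let $\mathbf p$ be the tuple of minimal polynomials over $K_i$ of the components of $W_{V^0}$. We shall show that the orbit $\mathcal G\mathbf p$ is countable. The stabiliser is then a closed subgroup of countable index, and hence of finite index. So $\mathbf p$, and with it $W_{V^0}$, is algebraic over $K_{i-1}$.

First, for each $g\in\mathcal G$ there is a solution $V^g$, with the spectrum of $V^0$, such that the components of $W_{V^g}$ are roots of $g\mathbf p$. To see this, choose a finitely generated $K_i$-subalgebra of $K_l$ which is closed under the $\partial_k$. We take it to contain $V^0$, $W_{V^0}$, and the inverse of a function whose non-vanishing ensures the rational formula for $W$. Apply $g$ to the coefficients of its relations and of the formulae for the derivatives of its generators. The result is an integrable Pfaffian system on a non-empty variety over $K_i$. Integrate it through a smooth point over a general $u\in B$. This extends $g$ to a differential homomorphism into germs of meromorphic functions, and we let $V^g$ be the image of $V^0$. By (S1), $V^g$ extends to $B$. Let $G^g$ be its Gram matrix.

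Fix $a\neq b$. We claim that the angles $\theta_{ab}(G^g)$ span a finite-dimensional space over $\QQ$. If $\{a,b\}$ splits off from $G^g$, then $-e^{2i\theta_{ab}}$ is an eigenvalue of $S^{-1}S^T$. By (S1) this leaves finitely many angles modulo $\pi$.

Among the remaining $g$, suppose that $g_1,\dots,g_N$ give angles which are linearly independent modulo $\QQ\pi$. By Corollary \ref{relation}, no $W_{V^{g_j}}$ is algebraic over $\CC(u,V^{g_1},\dots,V^{g_{j-1}})$. Hence the $W_{V^{g_j}}$ generate a field of transcendence degree at least $N$ over $\CC(u)$. But they are all algebraic over $K_i$, which has finite transcendence degree. So $N$ is bounded, and the claim follows.

There are therefore only countably many matrices $G^g$. Since $G^g$ determines $W_{V^g}$, which in turn determines its minimal polynomials $g\mathbf p$, the orbit is countable.
\end{proof}

\section{Classification of symmetries}

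Suppose that $M_0$ is classical over $M_1,\dots,M_m$, and that $G^0$ is indecomposable with infinite orbit. In particular $n\ge3$. Proposition \ref{descent} and Corollary \ref{relation} provide the set $\cS$. The rest of the argument concerns only Gram matrices.

\subsection{The closure of the orbit}
Consider the Zariski closure of the $\mathcal B$-orbit of $(G^0,\dots,G^m)$. The group $\mathcal B$ permutes its irreducible components transitively. Let $\cZ$ be any one of them, and regard the $c^j_{ab}$ as functions on $\cZ$.

Call $c^j_{ab}$ \emph{irrational} unless it is a constant lying in $\cos(\QQ\pi)$. The entries of all the tuples in the orbit lie in one finitely generated field, and such a field contains only finitely many elements of $\cos(\QQ\pi)$. Hence at a Zariski general point of the orbit in $\cZ$ we have $\theta^j_{ab}\notin\QQ\pi$ for every irrational $c^j_{ab}$.

\begin{lem}
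The component $\cZ$ is invariant under all twists.
\end{lem}

\begin{proof}
As $\cZ$ is an arbitrary component, it suffices to treat twists at $(1,2)$. Some power of $\beta_1^4$ preserves $\cZ$. At a given point, it acts by applying a fixed power of $s_1s_2$ to $r_1,r_2$ in each factor. The Zariski closure of the cyclic group generated by this element of $GL_2^{\,m+1}$ therefore keeps the point in $\cZ$.

This closure contains the identity component of the group closure of the semisimple part. That component is trivial in the factors with $\theta^j_{12}\in\QQ\pi$. In the others it consists of the rotations $(O^{\varphi_j})$ such that $e^{i\sum n_j\varphi_j}=1$ for all integers $n_j$ with $\sum n_j\theta^j_{12}\in\QQ\pi$. The angles $\varphi_j=\ell(\theta^j_{12})$ satisfy this condition.
\end{proof}

\begin{lem}\label{generic}
Let $G$ be one of the matrices $G^j$.
\begin{itemize}
\item[(i)] If $c_{ab}$ is irrational and $(c_{ak},c_{bk})\not\equiv0$, then $c_{ak}$ and $c_{bk}$ are non-constant, and $\Delta_{abk}\not\equiv1-c_{ab}^2$.
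\item[(ii)] If $G$ is indecomposable with infinite orbit, every $c_{ab}$ with $a\ne b$ is non-constant.
\item[(iii)] If moreover $\rk G\ge3$, no $\Delta_{abk}$ vanishes identically.
\end{itemize}
\end{lem}

\begin{proof}
(i) Twisting at $(a,b)$ changes $c_{ak}$ and $c_{bk}$, by \eqref{wave}. We may then twist at $(b,k)$. This preserves $\Delta_{abk}$ and changes $c_{ab}^2$.

(ii) Some entry is non-constant because the orbit is infinite. Take a maximal set of at least two indices on which all off-diagonal entries are non-constant. If it is a proper subset, indecomposability gives $c_{bk}\not\equiv0$ with $b$ inside the set and $k$ outside. By (i), $k$ can be added to the set.

(iii) After changing the component we may suppose that $\Delta_{123}\equiv0$. Let $n_k$ be the projection of $r_k$ to $\langle r_1,r_2\rangle^\perp$, so that $\Delta_{12k}=(1-c_{12}^2)(n_k,n_k)$. For $3\le k<l$, the twists at $(k,l)$ fix $r_1,r_2$ and move $r_k$ over all the unit vectors of $\langle r_k,r_l\rangle$. Thus $(n_k,n_k)\equiv0$ implies $(n_k,n_l)\equiv(n_l,n_l)\equiv0$. Starting from $k=3$, we find that all the products $(n_k,n_l)$ vanish. Hence $\rk G=2$, a contradiction.
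\end{proof}

Fix distinct $a,b,k$ and a general point $p$ of the orbit in $\cZ$. Choose $\ell$ so that the numbers $m_j=\ell(\theta^j_{ab})$ are integers and $m_0\ne0$. The $(\varphi\ell)$-twists of $p$ at $(a,b)$ form a curve in $\cS\cap\cZ$, with parameter $y=e^{i\varphi}$. We call it a \emph{test curve}. By \eqref{wave} and Lemma \ref{generic}(i), each $c^j_{bk}$ is either constant on this curve or has the form
\begin{equation}\label{test}
c_j(y)=\alpha_jy^{m_j}+\beta_jy^{-m_j}\,,\qquad m_j\alpha_j\beta_j\ne0\,.
\end{equation}
In the second case, $4\alpha_j\beta_j=1$ if and only if $\Delta^j_{abk}(p)=0$. The second case holds for $j=0$.

\subsection{Linear relations between angles}

\begin{lem}\label{roots}
Let $c_j=\cos\theta_j$ be finitely many functions of the form \eqref{test}, with $4\alpha_0\beta_0\ne1$. If $d\theta_0$ is a linear combination, with constant coefficients, of the other $d\theta_j$, then $c_j=\pm c_0$ for some $j\ne0$.
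\end{lem}

\begin{proof}
We have $d\theta_j=-dc_j/\sqrt{1-c_j^2}$. If $4\alpha_j\beta_j=1$, the function $1-c_j^2$ is a square in $\CC(y)$. Otherwise it has exactly $4|m_j|$ zeros in $\CC^*$, all simple.

Square roots from distinct square classes are linearly independent over $\CC(y)$. We may therefore discard all $j$ except those for which $1-c_j^2$ has the same simple zeros as $1-c_0^2$. For these $j$ we have $|m_j|=|m_0|$.

Put $v=y^{m_0}$, and let $z_1,z_2$ be the values of $v$ at which $c_0=1$. The zeros of $1-c_0^2$ are at $v=\pm z_1,\pm z_2$. Two of them, not opposite to each other, are the solutions of $c_j=1$. Hence each remaining $c_j$ equals, up to sign, one of
\[
c_0=\frac{v+z_1z_2/v}{z_1+z_2}\,,\qquad\frac{v-z_1z_2/v}{z_1-z_2}\,.
\]
In the second case $d\theta_j/d\theta_0$ is a constant multiple of $(v^2+z_1z_2)/(v^2-z_1z_2)$. No such multiple equals $1$, so the first case must occur.
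\end{proof}

\begin{lem}\label{match}
Let $\rk G^0\ge3$ and $\mathcal J\subset\{1,\dots,m\}$. Suppose that
\[
\theta^0_{bk}\in\QQ\pi+\sum_{j\in\mathcal J}\QQ\,\theta^j_{bk}
\]
at every point of $\cS\cap\cZ$ where no entry of $G^0$ vanishes. Then $(c^j_{bk})^2\equiv(c^0_{bk})^2$ on $\cZ$ for some $j\in\mathcal J$.
\end{lem}

\begin{proof}
Otherwise, take a test curve through a general point $p$ at which all these squares differ from $(c^0_{bk})^2$. By Lemma \ref{generic} we may assume that $\Delta^0_{abk}(p)\ne0$ and that no entry of $G^0$ vanishes at $p$.

Choose branches of the angles on a small general disc in the $y$-plane. At each point of the disc one of countably many linear relations with rational coefficients holds. One of these relations therefore holds identically. Differentiate it and apply Lemma \ref{roots}. We obtain $c^j_{bk}=\pm c^0_{bk}$ on the whole curve, for some $j\in\mathcal J$. This contradicts the choice of $p$.
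\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (i)$\Rightarrow$(ii). By \eqref{star} and Lemma \ref{match}, there are $j\geq1$ and $a\ne b$ such that $(c^j_{ab})^2\equiv(c^0_{ab})^2$ on $\cZ$.

We show that this identity spreads to all entries, with the same $j$. Let $k\ne a,b$. At any point of $\cZ$ with $c^0_{ab}\ne0$ we must have $\theta^0_{bk}\in\QQ\pi+\QQ\theta^j_{bk}$. Otherwise a twist at $(b,k)$ would fix $G^j$ and change $(c^0_{ab})^2$. Lemma \ref{match} with $\mathcal J=\{j\}$ now gives $(c^j_{bk})^2\equiv(c^0_{bk})^2$. Repeating the argument, all corresponding entries of $G^0$ and $G^j$ have equal squares on $\cZ$.

The move $\beta_a$ preserves $c_{a,a+1}^2$. So the same argument applies, with the same $j$, to the components $\beta_a^{\pm1}\cZ$. By transitivity the squares agree on the whole orbit.

Finally we compare signs. Take a point of the orbit at which no entry of $G^0$ vanishes, and change the signs in $G^j$ so that $c^j_{1a}=c^0_{1a}$ for all $a$. For $1<a<b$, bring $r_1,r_a,r_b$ to the front and apply $\beta_1$. This produces the entry
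\[
(s_ar_1,r_b)=c_{1b}-2c_{1a}c_{ab}\,.
\]
Its square is the same for $G^0$ and $G^j$. Hence so is $c_{1a}c_{1b}c_{ab}$, and therefore $c^j_{ab}=c^0_{ab}$. Thus $G^0$ and $G^j$ agree up to signs at one point of the orbit, and so at every point.
\end{proof}

\section{Isogenies in rank two}

We first need a converse to Proposition \ref{descent}.

\begin{lem}\label{converse}
If $W_V$ is algebraic over a differential field $K$, then the solution $V$ is classical over $K$.
\end{lem}

\begin{proof}
The condition $W(u,A)=W_V$ on a skew-symmetric matrix $A$ is constructible over the algebraic closure of $K$, and $V$ satisfies it. After a finite extension of $K$ it therefore has a solution $A$ with entries in $K$. This matrix need not satisfy \eqref{DE}.

Let $X$ belong to $V$, and let $X_A$ be the corresponding solution of $z\partial_zX_A=(zU+A)X_A$. After a change of signs, $X=RX_A$ as in (S2). Hence $\Omega_k=(\partial_kX_A)X_A^{-1}$ is a Laurent polynomial in $z$. Its coefficients lie in $K$, since it can be computed from the formal solution.

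Near $z=0$ write $X_A=\Xi\,z^L$, with $L$ constant and $\Xi=\sum_{l\ge l_0}\Xi_lz^l$. Then
\[
(l-A)\,\Xi_l+\Xi_lL=U\,\Xi_{l-1}\,.
\]
For large $l$ this determines $\Xi_l$ linearly over $K$ from $\Xi_{l-1}$. The entries of all the $\Xi_l$ thus span a finite-dimensional space over $K$. It is closed under differentiation, because $\partial_k\Xi=\Omega_k\Xi$. So these entries lie in a Picard--Vessiot extension $K'$ of $K$.

Fix a general point $u^0$. By \eqref{lax}, the matrix
\[
X(z,u)X(z,u^0)^{-1}=R\,\Xi\,z^LX(z,u^0)^{-1}
\]
is holomorphic and invertible at $z=0$. Holomorphy at $0$ imposes linear equations over $K'$ on $R_1,\dots,R_N$. They have only one solution, since for any other solution $R'$ the matrix $R'R^{-1}$ is holomorphic on $\mathbb P^1$ and equals $I$ at infinity. Hence $R$, and with it $V=A+[R_1,U]$, is defined over $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
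\emph{Necessity.} We use the notation of Section 6 with $m=1$. By \eqref{star} and Lemma \ref{generic}(ii), every $c^1_{ab}$ with $a\neq b$ is irrational. Hence $G^1$ is indecomposable, and its orbit is infinite by Lemma \ref{generic}(i).

On a test curve, $d\theta^0_{bk}$ is a non-zero rational differential, since $\Delta^0_{abk}=0$. As in Lemma \ref{match}, it is a constant multiple of $d\theta^1_{bk}$. So $1-(c^1_{bk})^2$ is a square in $\CC(y)$, and $\Delta^1_{abk}$ vanishes at a general point. By Lemma \ref{generic}(iii), $\rk G^1=2$.

At a general point of the orbit, use \eqref{star} to choose $\rho\in\QQ\setminus\{0\}$ so that \eqref{isogeny} holds for $(a,b)=(1,2)$. The twists at $(1,2)$ add an arbitrary $\varphi$ to $\omega^1_1,\omega^1_2$ and add $\rho\varphi$ to $\omega^0_1,\omega^0_2$. For $k\ge3$, \eqref{star} then gives rational numbers $\rho',\rho''$ such that
\[
\omega^0_1-\omega^0_k+\rho\varphi=\rho'(\omega^1_1-\omega^1_k+\varphi)+\rho''\pi
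\]
for uncountably many $\varphi$. Thus $\rho'=\rho$, and \eqref{isogeny} holds at this point. The group $\mathcal B$ acts linearly on the $\omega_a$ modulo $\pi$, so \eqref{isogeny} holds on the whole orbit.

\smallskip
\emph{Sufficiency.} Let $\varrho_j$ be the monodromy representation of \eqref{fuchs} for $V^j$ and $\nu=-\frac12$. By \eqref{mono} and continuity in $\nu$, its character is that of the reflections $s_a$. By \eqref{isogeny} there are positive even integers $N_0,N_1$ and a fixed sign such that
\[
N_0(\omega^0_a-\omega^0_b)\equiv\pm N_1(\omega^1_a-\omega^1_b)\pmod{2\pi}\,.
\]
The $s_a$ fix the radical of $G^j$. On the quotient plane, words of odd length act as reflections, and $s_as_b$ is the rotation through $2(\omega_a^j-\omega_b^j)$. Hence
\begin{equation}\label{adams}
\tr\varrho_0(\gamma^{N_0})=\tr\varrho_1(\gamma^{N_1})\qquad\text{for all loops }\gamma\,.
\end{equation}

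By Newton's identities, $\gamma\mapsto\tr\varrho(\gamma^N)$ is the difference of the characters of two tensor constructions on $\varrho$. So \eqref{adams} says that two Fuchsian systems, built algebraically from $(u,V^0,V^1)$, have equal characters. Equivalently, rational gauge transformations bring them to block triangular forms with the same diagonal blocks. On bounding the degrees of these transformations, we see that the points satisfying \eqref{adams} form a countable union of constructible sets.

By Baire's theorem, one of these sets contains a dense open subset $Z^\circ$ of the Zariski closure of the graph of $(V^0,V^1)$. On $Z^\circ$, equation \eqref{adams} for a product of two generators gives
\[
\cos(2N_0\theta^0_{ab})=\cos(2N_1\theta^1_{ab})\,.
\]
So only finitely many matrices $G^0$ occur over each $(u,V^1)$. Hence $W_{V^0}$ is algebraic over $\CC(u,V^1)$, and Lemma \ref{converse} completes the proof.
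\end{proof}

\section{Examples}

\begin{ex}
For $n=2$ every braid orbit is finite and every manifold is classical, in agreement with the hypergeometric formulae of \cite{BFKPS}. A Frobenius manifold of charge $d$ has $S_{12}=\pm2\sin(\pi d/2)$. Let $d\notin2\ZZ$. By Proposition \ref{generate}, the generalized Frobenius manifolds lying above the charges $d$ and $d'$ are related by Legendre transformations and inversions exactly when $d'\equiv\pm d\pmod2$.
\end{ex}

\begin{ex}
For the quantum cohomology of $\mathbb P^{n-1}$, $n\ge3$, one may take $S_{ab}=\chi(\mathcal O(a),\mathcal O(b))$ \cite{Gu}. This matrix is indecomposable. Its orbit is infinite, because $S_{12}=n>2$. The matrix $S^{-1}S^T$ is a single Jordan block with eigenvalue $(-1)^{n-1}$, so $S+S^T$ has rank $n$ for odd $n$ and rank $n-1$ for even $n$. Theorem \ref{main} therefore applies. If the genus zero Gromov--Witten potential of $\mathbb P^{n-1}$ is classical over some other generalized Frobenius structures with the same canonical coordinates, then one of them is already obtained from it by Legendre transformations and inversions.
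\end{ex}

\begin{ex}
For $n=3$ the condition $\det(S+S^T)=0$ is the Cayley cubic
\[
S_{12}^2+S_{13}^2+S_{23}^2-S_{12}S_{13}S_{23}=4\,.
\]
The corresponding Picard solutions of Painlev\'e VI are given by points with constant period coordinates on the Legendre family of elliptic curves \cite{Maz}. The symmetries of Theorem \ref{main2} come from multiplying such a point by a rational number and adding a torsion point. This explains the name.
\end{ex}

\section{Comments}

For manifolds satisfying the hypotheses of Theorem \ref{main}, the Stokes matrix is a complete invariant under classical symmetries. In particular, every such symmetry preserves the spectrum modulo integers, and no nonlinear superposition of several solutions can produce a new Stokes matrix of this type.

Three cases are not covered. The first is that of finite braid orbits. Proposition \ref{generate} still holds there, but (i) no longer implies (ii), since any two algebraic solutions are classical over each other. The second is that of transformations which change the multiplication or the Euler field, such as almost duality. The third is that of manifolds which are not semi-simple, to which the method does not apply.

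\end{document}
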